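\documentclass[journal, 12pt, onecolumn, draftclsnofoot]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{cite}
\allowdisplaybreaks

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dtm}{\mathbf{B}}
\newcommand{\psib}{\bm{\psi}}
\newcommand{\eps}{\epsilon}
\newcommand{\defeq}{\triangleq}
\newcommand{\lam}[1]{\lambda^{(#1)}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{A Short Proof of the Spectral Characterization of Informative Attributes}
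\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Huang, Xu, and Zheng that identifies the low-rate attributes which remove the most total correlation from a set of discrete random variables. The main idea is to expand the dependence between the attribute and the data in the eigenfunctions of a sum of conditional expectations. The rate and the objective then become linear in one list of nonnegative weights, and a single identity gives both the optimal value and the form of the optimizers. The argument extends to $k$ attributes, and improves the error term from $o(\delta)$ to $O(\delta^{3/2})$. Furthermore, we show that the original statements need two corrections. The description of all optimizers holds if and only if there is a spectral gap. Also, the optimal value for $k$ attributes is correct under pairwise independence, but can fail for $k = 6$ if mutual independence is imposed exactly.
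\end{abstract}

\section{Introduction}

Given discrete random variables $X = (X_1, \ldots, X_d)$, suppose that we may reveal an attribute $U$ carrying at most $\delta$ nats about $X$, and that we want $U$ to explain as much of the dependence among the $X_i$'s as possible. For instance, the $X_i$'s may be overlapping patches of an image, and $U$ a noisy hint about the object shown. Huang, Xu, and Zheng~\cite{HXZ} measured the dependence by Watanabe's total correlation~\cite{watanabe}, and solved the problem for small $\delta$. According to their main theorem, the largest reduction is $\delta(\lam1 - 1) + o(\delta)$, where $\lam1$ is the second eigenvalue of a matrix of pairwise distributions, and the optimal attributes form an exponential family built from the associated eigenvector. Their second theorem extends this to $k$ attributes. Our goal is to prove both results with as little machinery as possible.

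The proof has three steps. Firstly, we replace the matrix by the operator $T = \sum_i \E[\,\cdot\,|X_i]$, which has the same nonzero eigenvalues. Secondly, we attach to an attribute one weight $w_j \geq 0$ for each eigenfunction of $T$, so that to leading order the rate is $\delta \sum_j w_j$ and the reduction is $\delta \sum_j (\lam j - 1) w_j$. Finally, we write the distance from the optimal value as a sum of nonnegative terms. This proves the upper bound, and the optimizers are read off by letting each term vanish. For $k$ attributes, the one new observation needed is that independence caps every weight at $1$. The only outside results that these proofs use are the spectral theorem and Pinsker's inequality.

Moreover, two assertions of~\cite{HXZ} are false when read literally, so we state precisely what is proved here.
\begin{itemize}
\item For one attribute, we prove the optimal value and its attainment for every distribution of $X$, and we describe all optimizers. The assertion that they all lie near the exponential family requires a spectral gap, which is left implicit in~\cite{HXZ}. We prove it whenever the gap is present, and disprove it whenever the gap is absent. The same dichotomy holds for $k$ attributes.
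\item For $k$ attributes, we prove the upper bound and the description of the optimizers assuming only pairwise independence, which is weaker than the mutual independence assumed in~\cite{HXZ}. We also prove that the exponential family attains the bound. Its members are only approximately independent, and we show that attributes that are exactly mutually independent cannot always attain it.
\end{itemize}
These corrections are treated separately in Section~\ref{sec:assumptions}, and the main proofs do not depend on them.

Several ingredients are not new. The second-order expansion of mutual information is the basic tool of local information geometry~\cite{BZ, HZ, HMWZ}. The Gram factorization of the matrix and the orthogonality of independent attributes are both in~\cite{HXZ}. Sums of projections go back to Carroll~\cite{carroll}, the quadratic form of $T$ appears in the work of Beigi and Gohari~\cite{BG}, and the argument with capped weights is the standard route to Ky Fan's maximum principle~\cite{fan, OW}. What we add is the reduction of the whole problem to these weights, together with the two corrections.

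In the rest of this paper, we state the results in Section~\ref{sec:main}, examine their assumptions in Section~\ref{sec:assumptions}, and compare the argument with earlier ones in Section~\ref{sec:connections}. The proof of the main theorem consists of Appendices~\ref{app:lem1}--\ref{app:thm1}.

\section{The Information Theoretic Problem and Its Solution} \label{sec:main}

Let $d \geq 2$, and let each $X_i$ range over a finite set $\cX_i$ of at least two values, all of positive probability. We write $P$ for the distribution of $X$, and restrict $x$ to the support of $P$. Logarithms are natural. Since the total correlation equals $\sum_i H(X_i) - H(X)$, conditioning on $U$ reduces it by
\begin{align} \label{eq:L}
\cL(X|U) = \sum_{i=1}^d I(U; X_i) - I(U; X).
\end{align}
For a constant $\gamma \in (0, 1/2)$, the problem of~\cite{HXZ} is
\begin{align} \label{eq:problem}
\sup_{Q}\ \cL(X|U) \quad \text{subject to:} \quad Q_X = P, \quad I(U;X) \leq \delta, \quad \min_{u} Q_U(u) > \gamma,
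\end{align}
where $Q$ is the joint distribution of $(U, X)$. The last constraint leaves finitely many sizes for the alphabet $\cU$, and we fix any size with $2 \leq |\cU| < 1/\gamma$.

Throughout, $\eps \defeq \sqrt{2\delta}$ tends to $0$, and the constants in $O(\cdot)$ depend only on $P$, $\gamma$, and the number $k$ of attributes. The distance between two distributions is the largest difference of their entries. Information quantities are always computed with the marginals of the joint distribution at hand.

\subsection{The Local Geometry in the Function Space}

Following~\cite{HXZ}, let $\dtm$ be the symmetric block matrix whose $(i,j)$ block has the entries
\begin{align*}
B_{ij}(a; b) = \frac{\Pr\{X_i = a, X_j = b\}}{\sqrt{P_{X_i}(a) P_{X_j}(b)}}, \qquad a \in \cX_i,\ b \in \cX_j,
\end{align*}
so that the diagonal blocks are identity matrices. Let $\lam0 \geq \lam1 \geq \cdots$ be its eigenvalues, continued by zeros, and let $\psib^{(0)}, \psib^{(1)}, \ldots$ be orthonormal eigenvectors. As the next lemma confirms, we may take $\psib^{(0)}$ to have the blocks $\sqrt{P_{X_i}/d}$. From the $i$-th block of $\psib^{(j)}$ we form the function $f_i^{(j)} \defeq \psi_i^{(j)} / \sqrt{P_{X_i}}$.

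We work in $L^2(P)$, with the inner product $\ip{f}{g} = \E[f(X) g(X)]$, and write $\cF$ for the subspace of zero-mean functions. The map $\Pi_i f \defeq \E[f(X)|X_i]$ is the orthogonal projection onto the functions of $X_i$, and we set
\begin{align*}
T \defeq \Pi_1 + \cdots + \Pi_d.
\end{align*}

\begin{lemma} \label{lem:1}
The vector $\psib^{(0)}$ is an eigenvector of $\dtm$ for its largest eigenvalue $d$, and $\lam1 \geq 1$. Moreover, $\cF$ has an orthonormal basis $g_1, \ldots, g_N$ with $T g_j = \lam j g_j$, such that
\begin{align} \label{eq:g}
g_j(x) = \frac{1}{\sqrt{\lam j}} \sum_{i=1}^d f_i^{(j)}(x_i) \qquad \text{whenever } \lam j > 0.
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:lem1}.
\end{proof}

\begin{definition} \label{def:score}
Let $\pi$ be a positive distribution on a finite set. A \emph{score} is a function $s(u,x) = O(1)$ that has zero mean in $u$ under $\pi$ for each $x$, and zero mean in $x$ under $P$ for each $u$. We write $s(u)$ for the element $s(u, \cdot)$ of $\cF$, and define the \emph{weights} of $s$ as
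\begin{align*}
w_j \defeq \sum_u \pi(u) \ip{s(u)}{g_j}^2, \qquad j = 1, \ldots, N.
\end{align*}
A distribution $Q$ \emph{has score $s$} relative to $\pi$ if
\begin{align} \label{eq:score}
Q(u,x) = \pi(u) P(x) \bigl[ 1 + \eps s(u,x) + O(\eps^2) \bigr].
\end{align}
\end{definition}

In particular, the distribution $Z^{-1} \pi P e^{\eps s}$ has score $s$, because its normalizing factor is $Z = 1 + O(\eps^2)$. Also, two distributions with scores $s$ and $s'$ relative to the same $\pi$ are at distance at most $\eps \max |s - s'| + O(\eps^2)$. The next lemma contains all the information theory that we need.

\begin{lemma} \label{lem:2}
The following hold for small $\eps$.
\begin{enumerate}
\item If $Q$ has a score with weights $w_j$, then
\begin{align} \label{eq:linear}
\frac{I(U;X)}{\delta} = \sum_j w_j + O(\eps), \qquad \frac{\cL(X|U)}{\delta} = \sum_j \bigl(\lam j - 1\bigr) w_j + O(\eps).
\end{align}
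\item If $Q$ is feasible for~\eqref{eq:problem} and $\pi = Q_U$, then $Q = \pi P (1 + \eps s)$ for a score $s$ with $\sum_j w_j \leq 1 + O(\eps)$.
\item If $\min \pi > \gamma$ and $s$ is a score with $\sum_j w_j = 1$, then for some $t = 1 + O(\eps)$ the distribution $\pi P (1 + t \eps s)$ is feasible for~\eqref{eq:problem}, has $I(U;X) = \delta$, and has score $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:lem2}.
\end{proof}

By~\eqref{eq:g}, the exponential family of~\cite[Definition~1]{HXZ} can be written as follows.

\begin{definition}
The family $\cP^{(\delta)}_{\exp}$ consists of the distributions
\begin{align*}
\frac{1}{Z}\, \pi(u) P(x) \exp\bigl( \eps\, h(u) g_1(x) \bigr),
\end{align*}
where $\min \pi > \gamma$, and $h$ has zero mean and unit variance under $\pi$.
\end{definition}

We can now state the main theorem, which corresponds to~\cite[Theorem~1]{HXZ}. We call feasible distributions, indexed by $\delta \to 0$, \emph{asymptotically optimal} if they come within $o(\delta)$ of the optimal value.

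\begin{theorem} \label{thm:1}
The optimal value of~\eqref{eq:problem} is
\begin{align} \label{eq:value1}
\delta \bigl( \lam1 - 1 \bigr) + O\bigl(\delta^{3/2}\bigr).
\end{align}
Every member of $\cP^{(\delta)}_{\exp}$ attains~\eqref{eq:value1}, and is within $O(\delta)$ of a feasible distribution that also attains it. Moreover, feasible distributions are asymptotically optimal if and only if their weights satisfy
\begin{align} \label{eq:opt1}
w_j \to 0 \ \text{ whenever } \lam j < \lam1, \qquad \text{and} \qquad \sum_j w_j \to 1 \ \text{ if } \lam1 > 1.
\end{align}
In particular, if
\begin{align} \label{eq:gap1}
\lam1 > \max\bigl\{1, \lam2\bigr\},
\end{align}
then asymptotically optimal distributions are within $o(\sqrt{\delta})$ of $\cP^{(\delta)}_{\exp}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:thm1}.
\end{proof}

Thus, the attribute has a unit budget of weight, and earns $\lam j - 1$ for each unit placed on $g_j$. Under~\eqref{eq:gap1} the whole budget must go to $g_1$, so the log-likelihood ratio of an optimal attribute is $\eps h(u) g_1(x) + o(\eps)$. This is the functional representation proposed in~\cite{HXZ}.

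\subsection{The Extension to $k$-dimensional Attributes}

Now let $U = (U_1, \ldots, U_k)$, with alphabets of sizes $2 \leq |\cU_\ell| < 1/\gamma$. We call a distribution $Q$ with $Q_X = P$ \emph{admissible} if: 1) $\delta \geq I(U_1;X) \geq \cdots \geq I(U_k;X)$; 2) $\min Q_{U_\ell} > \gamma$ for all $\ell$; 3) the $U_\ell$'s are pairwise independent; 4) the $U_\ell$'s are conditionally independent given $X$. These are the constraints of~\cite{HXZ}, except that mutual independence is required there in 3).

Let $k^*$ be the number of indices $j \geq 1$ with $\lam j > 1$, and define
\begin{align*}
k_0 \defeq \min\{k, k^*\}, \qquad \Lambda_k \defeq \sum_{j=1}^{k_0} \bigl(\lam j - 1\bigr), \qquad \cF_0 \defeq \operatorname{span}\{g_1, \ldots, g_{k_0}\}.
\end{align*}

\begin{definition}
The family $\cP^{(\delta)}_{\exp,k}$ consists of the distributions
\begin{align*}
\frac{1}{Z} \Biggl[ \prod_{\ell=1}^k \pi_\ell(u_\ell) \Biggr] P(x) \exp\Biggl( \eps \sum_{\ell=1}^{k_0} h_\ell(u_\ell) e_\ell(x) \Biggr),
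\end{align*}
where $\min \pi_\ell > \gamma$, each $h_\ell$ has zero mean and unit variance under $\pi_\ell$, and $e_1, \ldots, e_{k_0}$ is an orthonormal basis of $\cF_0$.
\end{definition}

Writing $e_\ell = \sum_j q_{j\ell}\, g_j$ with an orthogonal matrix $[q_{j\ell}]$ recovers~\cite[Definition~2]{HXZ}. The following result corresponds to~\cite[Theorem~2]{HXZ}.

\begin{theorem} \label{thm:2}
The supremum of $\cL(X|U)$ over the admissible distributions is
\begin{align} \label{eq:value2}
\delta \Lambda_k + O\bigl(\delta^{3/2}\bigr).
\end{align}
Every member of $\cP^{(\delta)}_{\exp,k}$ attains~\eqref{eq:value2}, and is within $O(\delta)$ of an admissible distribution that also attains it. Moreover, suppose that
\begin{align} \label{eq:gap2}
\lam k > \lam{k+1} \ \text{ if } k \leq k^*, \qquad \lam{k^*+1} < 1 \ \text{ if } k > k^*.
\end{align}
Then admissible distributions with $\cL(X|U) = \delta \Lambda_k + o(\delta)$ are within $o(\sqrt{\delta})$ of $\cP^{(\delta)}_{\exp,k}$.
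\end{theorem}
\begin{proof}
See Appendix~\ref{app:thm2}.
\end{proof}

Note that the upper bound and the last assertion apply, in particular, to mutually independent attributes.

\begin{example}[Shared Bits] \label{ex:bits}
Let $b_1, b_2, b_3$ be independent uniform signs, and let $X_1 = (b_1, b_2)$, $X_2 = (b_2, b_3)$, and $X_3 = (b_1, b_3)$, as in~\cite[Example~1]{HXZ}. The projection $\Pi_i$ fixes a product of signs if $X_i$ contains all its factors, and annihilates it otherwise. Hence these products diagonalize $T$, and $\lam1 = \lam2 = \lam3 = 2$, with the eigenfunctions $b_1, b_2, b_3$.

Now let $\gamma < 1/4$, and let $U = (V_1, V_2)$ be uniform on $\{\pm1\}^2$. By Lemma~\ref{lem:2}, some feasible distribution with the score $(v_1 b_1 + v_2 b_2)/\sqrt2$ attains~\eqref{eq:value1}. For this distribution, the $2 \times 2$ matrix with entries $\eps^{-1} \E[V_i b_j]$ tends to a matrix of rank two. For a member of $\cP^{(\delta)}_{\exp}$, it has rank at most one up to $O(\eps)$. Thus, this optimizer is not within $o(\sqrt\delta)$ of the family, whichever eigenvector is chosen as $\psib^{(1)}$.
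\end{example}

\section{The Necessity of the Two Corrections} \label{sec:assumptions}

\subsection{The Spectral Gap}

The failure in Example~\ref{ex:bits} is not special to that example.

\begin{prop} \label{prop:gap}
If~\eqref{eq:gap1} fails, then there are feasible distributions attaining~\eqref{eq:value1} whose distance from $\cP^{(\delta)}_{\exp}$ is at least $c\sqrt{\delta}$ for a constant $c > 0$. If~\eqref{eq:gap2} fails, then the same holds for admissible distributions, \eqref{eq:value2}, and $\cP^{(\delta)}_{\exp,k}$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

\subsection{The Mutual Independence}

Pairwise independence constrains the second moments of the scores, while mutual independence also constrains their higher moments. We call an orthonormal basis $e_1, \ldots, e_{k_0}$ of $\cF_0$ \emph{balanced} if $\E\bigl[\prod_{\ell \in S} e_\ell(X)\bigr] = 0$ for every nonempty $S \subseteq \{1, \ldots, k_0\}$.

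\begin{prop} \label{prop:mutual}
Let $M_k(\delta)$ be the supremum of $\cL(X|U)$ over the admissible distributions whose attributes are mutually independent.
\begin{enumerate}
\item If $\cF_0$ has a balanced basis, then $M_k(\delta) = \delta \Lambda_k + O(\delta^{3/2})$. Such a basis exists whenever $k_0 \leq 3$.
\item If~\eqref{eq:gap2} holds and $\cF_0$ has no balanced basis, then $\limsup_{\delta \to 0} M_k(\delta)/\delta < \Lambda_k$.
\item The hypotheses of 2) hold for some $P$ with $d = 2$ and $k = 6$.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix~\ref{app:mutual}.
\end{proof}

The proof also shows that the optimal attributes constructed for Theorem~\ref{thm:2} always have a joint distribution within $O(\delta^{3/2})$ of a product. Therefore, the value stated in~\cite[Theorem~2]{HXZ} is valid if mutual independence is required only to that order, and it is not valid in general if mutual independence is required exactly.

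\section{Connections to Earlier Techniques} \label{sec:connections}

\subsection{The Original Proof}

The closest work is~\cite[Appendices A--C]{HXZ}, whose problem was introduced in~\cite{HZZ}; we are not aware of a different proof. That argument begins with a five-part lemma on the spectrum of $\dtm$, imports bounds on singular values from earlier work, and passes between left and right singular vectors. For $k$ attributes, it then aligns the perturbations of each attribute by an exchange argument, optimizes their variances, and invokes a variational theorem for the Frobenius norm.

Here, the facts needed about the spectrum follow at once because $T$ is a sum of projections, and one identity replaces the three optimization stages. That the perturbations of an optimal attribute are aligned comes out as a conclusion. In addition, the identity applies to nearly optimal distributions directly, which is what the $o(\sqrt\delta)$ assertions require.

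\subsection{The Maximal Correlation Ribbon}

Beigi and Gohari~\cite{BG} study the coefficients $c_i$ for which $\sum_i c_i \|\Pi_i f\|^2 \leq \|f\|^2$ on $\cF$, and relate such variance inequalities to their entropic counterparts. When all $c_i$ equal $c \geq 0$, the condition reads $c \leq 1/\lam1$. The value in Theorem~\ref{thm:1} is thus determined by the diagonal of their ribbon. The constraint $\min Q_U > \gamma$ is what makes the problem local. Without it, ratios of mutual informations are governed by hypercontractivity, which can differ from maximal correlation~\cite{AGKN}.

\subsection{Sums of Projections and of Eigenvalues}

Diagonalizing a sum of projections is Carroll's generalization of canonical correlation analysis~\cite{carroll}, and Lemma~\ref{lem:1} is this construction applied to the spaces of functions of the $X_i$'s. The proof of Theorem~\ref{thm:2} maximizes a linear function over operators with eigenvalues in $[0,1]$ and bounded trace. This is the form in which Overton and Womersley~\cite{OW} treat Ky Fan's principle~\cite{fan}. We do not quote their result, since the identity~\eqref{eq:slack2} proves what we need.

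\appendices

\section{Proof of Lemma \ref{lem:1}} \label{app:lem1}

The map $(A_i \psi)(x) \defeq \psi(x_i)/\sqrt{P_{X_i}(x_i)}$ is an isometry from $\R^{\cX_i}$ onto the functions of $X_i$. Hence $A_i A_i^* = \Pi_i$, and $A_i^* A_j$ is the $(i,j)$ block of $\dtm$. With $A \defeq [A_1 \ \cdots \ A_d]$, this says
\begin{align*}
\dtm = A^* A, \qquad T = A A^*.
\end{align*}
So $\dtm$ and $T$ have the same nonzero eigenvalues, and $\psib^{(j)} \mapsto A\psib^{(j)}/\sqrt{\lam j}$ matches their orthonormal eigenvectors. As a sum of $d$ projections that fix the constants, $T$ has the largest eigenvalue $d$, with the eigenfunction $1 = A \psib^{(0)}/\sqrt d$. The other matched eigenfunctions are~\eqref{eq:g}, and an orthonormal basis of $\ker T$ completes them to a basis of $\cF$. Finally, a unit-norm $f \in \cF$ that depends only on $X_1$ has $\ip{f}{Tf} \geq \ip{f}{\Pi_1 f} = 1$, so $\lam1 \geq 1$.

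\section{Proof of Lemma \ref{lem:2}} \label{app:lem2}

For 1), the marginals of $Q$ are $\pi(1 + O(\eps^2))$ and $P(1 + O(\eps^2))$, so $r \defeq Q/(Q_U Q_X) = 1 + \eps s + O(\eps^2)$. Since $r \log r - r + 1 = \frac12 (r-1)^2 + O(|r-1|^3)$,
\begin{align*}
I(U;X) = \E_{Q_U Q_X}[r \log r - r + 1] = \delta \sum_u \pi(u) \|s(u)\|^2 + O(\eps^3).
\end{align*}
Summing~\eqref{eq:score} over all coordinates of $x$ except $x_i$ replaces $s(u)$ by $\Pi_i s(u)$. The same formula therefore gives $I(U;X_i)$, with $\|\Pi_i s(u)\|^2 = \ip{s(u)}{\Pi_i s(u)}$ in place of $\|s(u)\|^2$. By~\eqref{eq:L},
\begin{align*}
\cL(X|U) = \delta \sum_u \pi(u) \ip{s(u)}{T s(u) - s(u)} + O(\eps^3).
\end{align*}
Expanding $s(u)$ in the basis $g_j$ yields~\eqref{eq:linear}.

For 2), define $s$ by $Q = \pi P(1 + \eps s)$. It has zero mean in each variable, as $Q$ has the marginals $\pi$ and $P$. Pinsker's inequality gives $\sum_{u,x} |Q - \pi P| \leq \sqrt{2 I(U;X)} \leq \eps$, so $|s| \leq 1/(\gamma \min P)$. The bound on the weights follows from~\eqref{eq:linear}.

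For 3), $\pi P(1 + t \eps s)$ is a distribution with the marginals $\pi$ and $P$ for $t \in [0,2]$. Its mutual information is continuous in $t$, and equals $\delta(t^2 + O(\eps))$ by~\eqref{eq:linear}. Hence it equals $\delta$ at some $t = 1 + O(\eps)$.

\section{Proof of Theorem \ref{thm:1}} \label{app:thm1}

For any distribution with a score, \eqref{eq:linear} can be rearranged as
\begin{align} \label{eq:slack1}
\bigl(\lam1 - 1\bigr) - \frac{\cL(X|U)}{\delta} = \bigl(\lam1 - 1\bigr) \Bigl(1 - \sum_j w_j\Bigr) + \sum_j \bigl(\lam1 - \lam j\bigr) w_j + O(\eps).
\end{align}
For a feasible distribution, the first term on the right is at least $-O(\eps)$ by Lemma~\ref{lem:2}, and the second is nonnegative. This proves the upper bound in~\eqref{eq:value1}.

Both terms vanish for the score $h g_1$, whose weights are $(1, 0, \ldots, 0)$. This is the score of a member of $\cP^{(\delta)}_{\exp}$, and also of the feasible distribution in part 3) of Lemma~\ref{lem:2}. So both attain~\eqref{eq:value1}, and they are at distance $O(\eps^2)$.

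Consequently, asymptotic optimality means that both terms tend to $0$, which is~\eqref{eq:opt1}. Under~\eqref{eq:gap1}, this says $w_1 \to 1$ and $w_j \to 0$ for $j \geq 2$. Since $\min \pi > \gamma$, we obtain $s = h g_1 + o(1)$, where $h(u) \defeq \ip{s(u)}{g_1}/\sqrt{w_1}$ has zero mean and unit variance. The member of $\cP^{(\delta)}_{\exp}$ given by $\pi$ and $h$ is then at distance $o(\eps)$.

\section{Proof of Theorem \ref{thm:2}} \label{app:thm2}

\emph{The upper bound.} Let $Q$ be admissible, and let $\pi_\ell = Q_{U_\ell}$. Applying part 2) of Lemma~\ref{lem:2} to each pair $(U_\ell, X)$, and using the conditional independence, we have
\begin{align} \label{eq:product}
Q(u,x) = P(x) \prod_{\ell=1}^k \pi_\ell(u_\ell) \bigl[ 1 + \eps s_\ell(u_\ell, x) \bigr]
\end{align}
for scores $s_\ell$. Thus $Q$ has the score $s = \sum_\ell s_\ell$ relative to $\pi \defeq \prod_\ell \pi_\ell$. Also, for $\ell \neq n$,
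\begin{align} \label{eq:pair}
Q_{U_\ell U_n}(a, b) = \pi_\ell(a) \pi_n(b) \bigl[ 1 + \eps^2 \ip{s_\ell(a)}{s_n(b)} \bigr].
\end{align}
Define the covariance operators on $\cF$,
\begin{align*}
K_\ell f \defeq \sum_a \pi_\ell(a) \ip{s_\ell(a)}{f}\, s_\ell(a), \qquad K \defeq K_1 + \cdots + K_k.
\end{align*}
Each $K_\ell$ is positive semidefinite, with $\tr K_\ell = I(U_\ell;X)/\delta + O(\eps) \leq 1 + O(\eps)$. By~\eqref{eq:pair} and the pairwise independence, their ranges are orthogonal, so $\|K\| = \max_\ell \|K_\ell\| \leq 1 + O(\eps)$. The $s_\ell$'s are independent with zero mean under $\pi$, so the weights of $s$ are $w_j = \ip{g_j}{K g_j}$. Therefore,
\begin{align} \label{eq:caps}
0 \leq w_j \leq 1 + O(\eps), \qquad \sum_j w_j \leq k + O(\eps).
\end{align}

Let $\tau$ be the average of $\lam k$ and $\max\{1, \lam{k+1}\}$ if $k \leq k^*$, and let $\tau = 1$ otherwise. Then $\tau \geq 1$, $\lam{k_0} \geq \tau \geq \lam{k_0+1}$, and $(\tau - 1)(k - k_0) = 0$. Hence~\eqref{eq:linear} can be rearranged as
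\begin{align} \label{eq:slack2}
\Lambda_k - \frac{\cL(X|U)}{\delta} &= \sum_{j \leq k_0} \bigl(\lam j - \tau\bigr)(1 - w_j) + \sum_{j > k_0} \bigl(\tau - \lam j\bigr) w_j \notag \\
&\qquad + (\tau - 1)\Bigl(k - \sum_j w_j\Bigr) + O(\eps).
\end{align}
By~\eqref{eq:caps}, every summand on the right is at least $-O(\eps)$, which proves the upper bound.

\emph{The attainment.} A member of $\cP^{(\delta)}_{\exp,k}$ has the score $\sum_{\ell \leq k_0} h_\ell e_\ell$. Its weights $w_j = \sum_\ell \ip{e_\ell}{g_j}^2$ are $1$ for $j \leq k_0$ and $0$ otherwise, so it attains~\eqref{eq:value2}. Now use~\eqref{eq:product} with $s_\ell = t_\ell h_\ell e_\ell$ for $\ell \leq k_0$, where $t_\ell$ comes from part 3) of Lemma~\ref{lem:2}, and with $s_\ell = 0$ for $\ell > k_0$. The rates are $\delta, \ldots, \delta, 0, \ldots, 0$, and the attributes are pairwise independent by~\eqref{eq:pair}. This distribution is admissible and has the same score as the given member, so it attains~\eqref{eq:value2} and is at distance $O(\eps^2)$ from that member.

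\emph{The optimizers.} Assume~\eqref{eq:gap2}, so that $\lam{k_0} > \tau > \lam{k_0+1}$. If $\cL(X|U)/\delta \to \Lambda_k$, then~\eqref{eq:slack2} forces $w_j \to 1$ for $j \leq k_0$ and $w_j \to 0$ for $j > k_0$. Given any sequence $\delta \to 0$, pass to a subsequence along which the bounded quantities $\pi_\ell$ and $s_\ell$ converge, and mark all limits with a bar.

The operator $\bar K$ lies between $0$ and the identity, and its diagonal entries in the basis $g_j$ are $0$ or $1$. Applying positive semidefiniteness to $\bar K$ and to the identity minus $\bar K$, we see that $\bar K$ is the orthogonal projection onto $\cF_0$. The $\bar K_\ell$'s have orthogonal ranges, so each is a projection too. Their traces are at most $1$, are nonincreasing in $\ell$, and sum to $k_0$. Hence $\bar K_1, \ldots, \bar K_{k_0}$ project onto the members of an orthonormal basis $e_1, \ldots, e_{k_0}$ of $\cF_0$, and the others vanish. Since $\bar\pi_\ell \geq \gamma$, each $\bar s_\ell(a)$ lies in the range of $\bar K_\ell$, and thus
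\begin{align} \label{eq:limit}
\bar s_\ell = \bar h_\ell\, e_\ell \ \text{ for } \ell \leq k_0, \qquad \bar s_\ell = 0 \ \text{ for } \ell > k_0,
\end{align}
where $\bar h_\ell$ has zero mean and unit variance under $\bar\pi_\ell$.

Standardizing $\bar h_\ell$ under $\pi_\ell$ changes it by $o(1)$, and gives a member of $\cP^{(\delta)}_{\exp,k}$ with the score $s + o(1)$. So the distance from $Q$ to the family is $o(\eps)$ along the subsequence. As the initial sequence was arbitrary, it is $o(\eps)$ as $\delta \to 0$.

\section{Proof of Proposition \ref{prop:gap}} \label{app:gap}

By~\eqref{eq:score}, $\sum_x Q(u,x) g_j(x) = \eps \pi(u) \ip{s(u)}{g_j} + O(\eps^2)$. Hence two distributions whose $j$-th weights are $0$ and $1$ are at distance at least $c\eps$, provided their $\pi$'s are bounded below.

Suppose that~\eqref{eq:gap1} fails. If $\lam1 = \lam2$, take the feasible distribution with the score $h g_2$. It has $w_2 = 1$, while the family has $w_2 = 0$. If $\lam1 = 1$, take $U$ independent of $X$. Then $w_1 = 0$, while the family has $w_1 = 1$. In both cases~\eqref{eq:value1} is attained, by~\eqref{eq:linear}.

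Suppose that~\eqref{eq:gap2} fails. The construction of admissible distributions in Appendix~\ref{app:thm2} works for any list of at most $k$ orthonormal functions in $\cF$. Use $g_1, \ldots, g_{k-1}, g_{k+1}$ if $k \leq k^*$, and $g_1, \ldots, g_{k^*+1}$ otherwise. The result attains~\eqref{eq:value2} by~\eqref{eq:linear}, and has $w_{k_0+1} = 1$, while the family has $w_{k_0+1} = 0$.

\section{Proof of Proposition \ref{prop:mutual}} \label{app:mutual}

Expanding~\eqref{eq:product}, the attributes indexed by a set $S$ satisfy
\begin{align} \label{eq:moments}
\frac{Q_{U_S}(u_S)}{\prod_{\ell \in S} \pi_\ell(u_\ell)} = 1 + \sum_{\varnothing \neq R \subseteq S} \eps^{|R|}\, \E\Biggl[ \prod_{\ell \in R} s_\ell(u_\ell, X) \Biggr].
\end{align}
For an admissible distribution the terms with $|R| \leq 2$ vanish, so $Q_U$ is within $O(\eps^3)$ of a product. By induction on $|S|$, the attributes are mutually independent if and only if all the expectations in~\eqref{eq:moments} vanish.

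For 1), it follows that the construction in Appendix~\ref{app:thm2} gives mutually independent attributes when the basis is balanced. For $k_0 \leq 2$, every orthonormal basis is balanced. For $k_0 = 3$, rotate $(g_1, g_2)$ continuously to $(g_2, -g_1)$ and keep $g_3$ fixed. This reverses the sign of the mean of the triple product, so that mean vanishes along the way.

For 2), suppose that mutually independent admissible attributes have $\cL(X|U)/\delta \to \Lambda_k$ along some sequence $\delta \to 0$. Then~\eqref{eq:limit} holds along a subsequence, and the expectations in~\eqref{eq:moments} also vanish in the limit. Choosing each $u_\ell$ with $\bar h_\ell(u_\ell) \neq 0$ shows that the basis in~\eqref{eq:limit} is balanced, a contradiction.

For 3), we first choose a symmetric trilinear form $C$ on $\R^6$. These forms make up a space of dimension $\binom83 = 56$. Those that vanish on all triples of distinct vectors of a given orthonormal basis form a subspace of dimension $56 - \binom63 = 36$. The orthogonal group has dimension $15$, so the union of these subspaces is a smooth image of a manifold of dimension $51$, and has measure zero. We take $C$ outside this union.

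Next, the uniform distribution on the grid $\{\pm 1/\sqrt5, \pm 3/\sqrt5\}^6$ has zero mean, identity covariance, and zero third moments. The monomials of degree at most three are linearly independent on this grid. Hence some signed measure on the grid has third moments $C$ and vanishing moments of orders $0$, $1$, and $2$. Adding a small multiple of it, we obtain a positive distribution $p$ with zero mean, identity covariance, and third moments $\eta C$ for some $\eta > 0$.

Finally, for a small $\rho > 0$, let $(X_1, X_2)$ have the distribution
\begin{align*}
P(x_1, x_2) = p(x_1) p(x_2) \bigl( 1 + \rho\, x_1^{\mathrm T} x_2 \bigr).
\end{align*}
The off-diagonal block of $\dtm$ is symmetric. Its nonzero eigenvalues are $1$, with the eigenvector $\sqrt{p}$, and $\rho$, with the six eigenvectors given by $\sqrt{p}$ times the coordinate functions. Therefore $\lam1 = \cdots = \lam6 = 1 + \rho$ and $\lam7 \leq 1$, so~\eqref{eq:gap2} holds for $k = 6$. By~\eqref{eq:g}, the orthonormal bases of $\cF_0$ are
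\begin{align*}
e_\ell = \frac{q_\ell^{\mathrm T} (X_1 + X_2)}{\sqrt{2(1+\rho)}}, \qquad \ell = 1, \ldots, 6,
\end{align*}
where $q_1, \ldots, q_6$ is an orthonormal basis of $\R^6$. In the third moment of $X_1 + X_2$, the two pure terms equal $\eta C$, and each of the six mixed terms equals $\rho \eta C$. Thus $\E[e_a e_b e_c]$ is a positive multiple of $C(q_a, q_b, q_c)$. By the choice of $C$, this is nonzero for some distinct $a, b, c$, and no basis is balanced.

\end{document}
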